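\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbf E}
\newcommand{\Pp}{\mathbf P}
\newcommand{\Bp}{\mathrm{Ber}_p}
\newcommand{\dd}{\mathrm d}
\newcommand{\caF}{\mathcal F}
\newcommand{\caG}{\mathcal G}
\newcommand{\caR}{\mathcal R}

\title{Push-tagged particles in the Toom interface are random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crawford and De Roeck proved an invariance principle for push-tagged particles in the stationary Toom interface, and more generally for quasi-local processes. We give a short proof of both results. It rests on a Burke-type property: the future of a push-tagged particle depends only on the spins to its left, and these spins are independent of its past. The particle is therefore exactly a compound Poisson process, with an explicit diffusion constant.
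\end{abstract}

\section{Introduction}

The Toom interface \cite{DLSS} is a Markov process $\sigma_t$ on $\Omega=\{-,+\}^{\Z}$. We regard every site as holding a $+$ or a $-$ particle. At rate $\lambda_\eta$, a particle of sign $\eta$ at $x$ triggers an \emph{exchange} $(x,y)$: the spins at $x$ and $y$ are swapped, where $y$ is the first site to the right of $x$ with spin $-\eta$. The product measures $\Bp$, in which $+$ has density $p$, are invariant. Only these stationary processes will be considered.

To follow individual particles we use the `push' convention of \cite{CD}. In the exchange $(x,y)$, the particles at $x,\dots,y-1$ each step one site to the right, and the particle at $y$ goes to $x$. Particles of equal sign then keep their order. Let $Y_t$ be the position of the particle that starts at the origin.

\begin{theorem}[Law and Functional CLT for Push-Tagged Particles]\label{T:tag}
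Let $\lambda_+,\lambda_-\ge0$ be not both zero, and let $p\in(0,1)$. Start from $\Bp$ conditioned on $\sigma_0(0)=+$. Then $Y$ is a compound Poisson process, which jumps
\[
\text{by $+1$ at rate }\frac{\lambda_+}{1-p},\qquad\text{by $-r$ at rate }\lambda_-(1-p)^r\quad(r\ge1).
\]
Consequently $n^{-1/2}(Y_{nt}-vnt)_{t\in[0,1]}$ converges in distribution on Skorohod space to $\sqrt D\,B$, where $B$ is standard Brownian motion and
\[
v=\frac{\lambda_+}{1-p}-\frac{\lambda_-(1-p)}{p^2},\qquad
D=\frac{\lambda_+}{1-p}+\frac{\lambda_-(1-p)(2-p)}{p^3}>0 .
\]
For a tagged $-$ particle, interchange $\lambda_+$ with $\lambda_-$ and $p$ with $1-p$.
\end{theorem}

The invariance principle, with $D>0$, is Theorem 1.1 of Crawford and De Roeck \cite{CD}. (In their formula for the drift, $p$ must be read as the density of the tagged sign.) They deduce it from an invariance principle for a class of quasi-local processes. We prove that result too, under weaker hypotheses, as Theorem~\ref{T:main}. The proof in \cite{CD} is by the method of moments. It needs a factorization of correlations of every order, localization of conditional expectations, and upper bounds on the speed of discrepancies. One exact independence property replaces these here. No result of \cite{CD} is used.

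We close with the earlier work on which this note draws. The independence property is an analogue of Burke's theorem on queues \cite{Burke}, and we prove it by time reversal, as Reich \cite{Reich} did for queues. Kesten observed that Burke's theorem makes a tagged particle in totally asymmetric simple exclusion a Poisson process \cite{Spitzer}; see \cite{FF} for the partially asymmetric case. Burke theorems for Hammersley's process and its lattice relatives appear in \cite{CG,FM}. When one of $\lambda_\pm$ vanishes, the Toom interface is such a relative, and we claim no novelty for the exact law there. We have not found it in the literature when both rates are positive. The coupling by common clocks, the rightward motion of discrepancies and the approximation by cycles come from \cite{CDK}. Time reversal and the use of particle labels to follow discrepancies also appear in \cite{CD}. Cutting the line at inactive bonds is an idea of Harris \cite{Harris}, and the martingale decomposition in Section~\ref{S:CLT} is Gordin's \cite{Gordin}.

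\subsection{Preliminaries: the Dynamics on $\Z$ and on Cycles}\label{S:prelim}

Rescale time so that $\lambda_++\lambda_-=1$. Constants $C$ depend only on $p$ and $\lambda_\pm$. The dynamics is driven by independent Poisson clocks $N_{x,\eta}$ of rate $\lambda_\eta$, for $x\in\Z$ and $\eta=\pm$. A ring of $N_{x,\eta}$ is \emph{effective} if $\sigma(x)=\eta$, in which case it triggers the exchange $(x,y)$. We call $\{b,b+1\}$ the bond $b$, and say that this exchange \emph{crosses} the bonds $x\le b<y$.

A \emph{Toom process} is a right-continuous process $\sigma_t$, adapted to a filtration $(\caF_t)$ for which the clocks are Poisson processes, with two properties. First, $\sigma_t$ has law $\Bp$ for every $t$. Second, each spin flips finitely often in bounded time, exactly as the exchanges prescribe. By the first property, almost surely every effective ring finds its site $y$. The process constructed in \cite{CDK} and studied in \cite{CD} is a Toom process in this sense.

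Let $\sigma^L$ be the finite Markov chain obtained by closing $[-L,L]$ into a cycle, with the same initial spins and clocks. In a constant configuration, an effective ring changes nothing and is said to cross every bond. Any other exchange $(x,y)$ is undone, at the same rate, by a move from $y$ in the mirror-image dynamics. This is a bijection between the moves of the two dynamics. The moves preserve the $\Bp$-weight, and in each configuration the two dynamics have the same total rate. Hence $\Bp$ is invariant on the cycle, and
\begin{equation}\label{E:cycle}
\text{the time reversal of $\sigma^L$ has the law of its mirror image.}
\end{equation}

\begin{theorem}\label{T:exist}
There is a measurable map $F$ such that $F(\sigma_0,N)$ is a Toom process, and every Toom process $\sigma$ equals $F(\sigma_0,N)$ almost surely. For all $K$ and $T$, the probability that $\sigma^L=\sigma$ on $[-K,K]\times[0,T]$ tends to $1$ as $L\to\infty$.
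\end{theorem}

Existence is known from \cite{CDK}. We include a proof in Section~\ref{S:D}, since we also need uniqueness and allow a rate to vanish. Uniqueness implies that $F$ commutes with translations. It also gives the Markov property: the path after time $t$ is $F$ applied to $\sigma_t$ and the clocks after time $t$.

\section{Statement of Results and the Key Lemma}

We observe the system from one of two frames, each specified by markers $(Z^i_t)_{i\in\Z}$.
\begin{itemize}
\item In the \emph{fixed frame}, $Z^i_t=i$ and the initial law is $\nu=\Bp$.
\item In the \emph{tagged frame}, the initial law is $\nu=\Bp(\,\cdot\mid\sigma(0)=+)$. The $Z^i_t$ are the positions of the $+$ particles in increasing order, with $Z^0_t=Y_t$.
\end{itemize}
A tagged $-$ particle is covered by symmetry. In both frames we write $Z=Z^0$, and $\omega_t=\sigma_t(Z_t+\cdot)$ is the environment. Given measurable functions $f,g_{x,\eta}$ on $\Omega$, let
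\[
X(t)=\int_0^t f(\omega_s)\,\dd s+\sum_{x,\eta}\int_0^t g_{x,\eta}(\omega_{s-})\,\dd N_{Z_{s-}+x,\eta}(s),
\]
and set
\[
[X]=\|f\|_{L^2(\Bp)}+\sum_{x,\eta}\|g_{x,\eta}\|_{L^2(\Bp)}.
\]
Let $\mathtt P_R$ denote conditional expectation under $\Bp$ given the spins in $[-R,R]$. Let $X_R$ be the process defined by $\mathtt P_Rf$ and $1_{|x|\le R}\,\mathtt P_Rg_{x,\eta}$. We call $X$ \emph{quasi-local} if the following two assumptions hold.

\begin{assumption}[Approximation]\label{A:loc}
$[X]<\infty$ and $\sum_{R\ge1}R\,[X-X_R]<\infty$.
\end{assumption}

\begin{assumption}[Effective rings]\label{A:eff}
$g_{x,\eta}(\sigma)=0$ unless $\sigma(x)=\eta$.
\end{assumption}

The class in \cite{CD} is smaller: it requires in addition that all $L^q$ norms be finite and that $[X-X_R]$ decay exponentially. As in \cite{CD}, the general result is stated for positive rates.

\begin{theorem}\label{T:main}
Let $\lambda_\pm>0$ and $p\in(0,1)$. Let $X$ be quasi-local, in either frame, and put $v_X=\E X(1)$. Then $D_X=\lim_n n^{-1}\operatorname{Var}X(n)$ exists and is finite, and $n^{-1/2}(X(nt)-v_Xnt)_{t\in[0,1]}$ converges in distribution on Skorohod space to $\sqrt{D_X}\,B$.
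\end{theorem}

Additive functionals are the case $g=0$. Integrated currents are also covered, and Corollary~\ref{C:cur} gives their exact law.

\subsection{The Key Lemma}

Let $\omega^-_t=(\omega_t(x))_{x\le0}$ be the left half of the environment. Let $\caR_t$ be the $\sigma$-algebra generated by the history of the marker and of everything to its right, that is, by $Z_s$ and $(\omega_s(x))_{x>0}$ for $s\le t$.

\begin{lemma}[Burke Property]\label{L:key}
The following hold in either frame.
\begin{enumerate}
\item[(a)] The path $(Z_s,\omega^-_s)_{s\ge0}$ is almost surely a function of $\omega^-_0$ and the clocks.
\item[(b)] For every $t$, the environment $\omega_t$ has law $\nu$, and $\omega^-_t$ is independent of $\caR_t$.
\end{enumerate}
\end{lemma}

The lemma is proved in Section~\ref{S:rev}. The clocks after time $t$, shifted by $Z_t$, have their original law and are independent of $\caF_t$. So (b) and the Markov property show that the system seen from the space-time point $(Z_t,t)$ has the same law for every $t$.

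\begin{proof}[Proof of Theorem~\ref{T:tag}]
By (a), the path $(Y_{t+s}-Y_t)_{s\ge0}$ is a function of $\omega^-_t$ and the shifted clocks after time $t$. By (b), it has the law of $Y$ and is independent of $\caR_t$, hence of $(Y_s)_{s\le t}$. Thus $Y$ is an integer-valued process with stationary independent increments, which means that it is compound Poisson.

Its rates are the mean numbers of jumps per unit time, which we compute from $\omega_t\sim\nu$. The particle steps right when $N_{Y-k,+}$ rings, for some $k\ge0$, and the $k$ spins to its left are $+$. This has mean rate $\lambda_+\sum_{k\ge0}p^k$. It jumps by $-r$ when $N_{Y-r,-}$ rings and the $r$ spins to its left are $-$. This has mean rate $\lambda_-(1-p)^r$. The first two moments of this jump measure are $v$ and $D$, and Donsker's theorem finishes the proof.
\end{proof}

\begin{corollary}\label{C:cur}
In the fixed frame, let $J_\eta(t)$ count the exchanges up to time $t$ that are triggered by $\eta$ particles and cross the bond $0$. Then $J_+$ and $J_-$ are independent Poisson processes with rates $\lambda_+p/(1-p)$ and $\lambda_-(1-p)/p$.
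\end{corollary}

\begin{proof}
A crossing flips exactly one spin on each side of the bond, while any other exchange flips zero or two. So $(J_+,J_-)$ can be read off from either side. As above, it has stationary independent increments. Its jumps are $(1,0)$ and $(0,1)$, with mean rates $\lambda_+\sum_{k\ge1}p^k$ and $\lambda_-\sum_{k\ge1}(1-p)^k$.
\end{proof}

\section{Uncrossed Bonds and Motion of Discrepancies}\label{S:D}

Exchanges have unbounded range, so we must rule out influence from $-\infty$. The following observation, valid on $\Z$ and on cycles, reduces this to finding uncrossed bonds.
\begin{quote}
$(*)$\quad As long as the bond $a$ is not crossed, the evolution of the spins in $(a,b]$ is determined by their initial values and the clocks in $(a,b]$.
\end{quote}
Indeed, an effective ring at $x\in(a,b]$ flips the spin at $x$ and the first opposite spin in $(x,b]$, if there is one. No other ring affects $(a,b]$.

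Put $\theta=\max(p,1-p)$ and $\delta=(1-\theta)/4$.

\begin{lemma}[Uncrossed Bonds]\label{L:free}
Consider a Toom process, or a chain $\sigma^L$, and an interval $I$ of $m$ bonds. The probability that at least $m/2$ bonds of $I$ are crossed during a given time interval of length $\delta$ is at most $C/m$.
\end{lemma}

\begin{proof}
Let $\chi_{b,k}$ be the indicator that the spins in $[b-k,b]$ are all equal, for $k\ge0$ (and $k\le2L$ on the cycle). Its $\Bp$-mean is at most $\theta^k$. With $N_x=N_{x,+}+N_{x,-}$, the number of crossed bonds is at most $\sum_kU_k$, where
\[
U_k=\sum_{b\in I}\int\chi_{b,k}(\sigma_{s-})\,\dd N_{b-k}(s)
\]
and the integral is over the given time interval. We have $\E U_k\le\delta m\theta^k$. The difference between $U_k$ and its compensator $\int\sum_b\chi_{b,k}(\sigma_s)\,\dd s$ also has variance at most $\delta m\theta^k$. Under $\Bp$, each $\chi_{b,k}$ is independent of all but $2k+1$ of the $\chi_{b',k}$. So the compensator has variance at most $\delta^2m(2k+1)\theta^k$. Summing means and standard deviations over $k$, we find that $\sum_kU_k$ has mean at most $m/4$ and standard deviation at most $C\sqrt m$. Now apply Chebyshev's inequality.
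\end{proof}

Hence, for any two such processes, with probability at least $1-2C/m$ some bond of $I$ is crossed by neither.

\begin{proof}[Proof of Theorem~\ref{T:exist}]
Fix $K,n,m$. Take two processes with the same initial spins and clocks, each being a Toom process or a chain $\sigma^L$ with $L\ge K+nm$. Divide the bonds of $[-K-nm,-K)$ into intervals $I_1<\dots<I_n$ of $m$ bonds each. With probability at least $1-2Cn/m$, every $I_j$ contains a bond $a_j$ that neither process crosses during $[(j-1)\delta,j\delta]$. By $(*)$ and induction on $j$, the processes then agree on $(a_j,K]$ during that time interval. In particular they agree on $[-K,K]\times[0,n\delta]$.

Since $m$ is arbitrary, the $\sigma^L$ converge in the stated sense to a limit $F(\sigma_0,N)$, and every Toom process equals this limit. The limit is adapted and has marginals $\Bp$. By Lemma~\ref{L:free}, the lengths of the exchanges of $\sigma^L$ that meet a bounded space-time window are tight in $L$. So the update rule also passes to the limit.
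\end{proof}

The next lemma says that discrepancies cannot move to the left, and cannot be overtaken by a push-tagged particle.

\begin{lemma}\label{L:auto}
Let $\sigma,\sigma'$ be Toom processes with the same clocks. Almost surely, the following holds for all $s$ and $z$ such that $\sigma_s=\sigma'_s$ on $(-\infty,z]$.
\begin{enumerate}
\item[(i)] $\sigma_t=\sigma'_t$ on $(-\infty,z]$ for all $t\ge s$.
\item[(ii)] If $\sigma_s(z)=+$, the particle at $z$ has the same trajectory $(z_t)_{t\ge s}$ in both processes, and $\sigma_t=\sigma'_t$ on $(-\infty,z_t]$ for all $t\ge s$.
\end{enumerate}
The same is true if either process is started from $\Bp(\,\cdot\mid\sigma(0)=+)$.
\end{lemma}

\begin{proof}
Fix a time interval $[k\delta,(k+1)\delta]$. Apply Lemma~\ref{L:free} and Borel--Cantelli to the intervals $\pm[2^j,2^{j+1})$. Almost surely, each process crosses fewer than half of the bonds in all but finitely many of them. This property of a single process survives the conditioning. So there are bonds arbitrarily far to the left and to the right that neither process crosses, and (i) follows from $(*)$.

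Between two such bonds there are finitely many rings, and no particle enters or leaves. It thus suffices to check (ii) for one ring, at a site $x$, with the particle at $z$. If $x>z$, or the ring is not effective, nothing changes on $(-\infty,z]$. Otherwise there are two cases. If $(x,z]$ contains a spin opposite to that at $x$, both processes perform the same exchange inside $[x,z]$, and the particle does not move right. If not, all spins in $[x,z]$ are $+$. Then in both processes the particle moves to $z+1$, the spin at $x$ becomes $-$, and the spins in $(x,z+1]$ are $+$.
\end{proof}

\section{Time-Reversal and Proof of the Key Lemma}\label{S:rev}

Fix $t$. Reverse time and reflect space about $Z_t$:
\[
\tilde\sigma_s(x)=\sigma_{t-s}(Z_t-x),\qquad\tilde Z_s=Z_t-Z_{t-s},\qquad0\le s\le t,
\]
taking right-continuous versions.

\begin{lemma}\label{L:rev}
In either frame, $(\tilde\sigma_s,\tilde Z_s)_{s\le t}$ has the same law as $(\sigma_s,Z_s)_{s\le t}$.
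\end{lemma}

\begin{proof}
In the fixed frame, let $L\to\infty$ in \eqref{E:cycle}, using Theorem~\ref{T:exist}.

For the tagged frame, note that the trajectories of the $+$ particles are determined by the spin path. When the spins at $x$ and $y$ flip, the $+$ particles keep their order and those outside $[x,y]$ stay put. This rule is invariant under reflection and time reversal.

We compute under the unconditioned law. Let $\Phi\ge0$ be a function of a spin path together with one trajectory. Let $E_{z,y}$ be the event that there is a $+$ particle at $z$ at time $0$ and that it is at $y$ at time $t$. On this event, let $\Phi_{z,y}$ be the value of $\Phi$ on the spin path and this trajectory, both reversed in time and reflected by $x\mapsto y-x$. By translation invariance,
\[
\E\big[\Phi(\tilde\sigma,\tilde Z);\,\sigma_0(0)=+\big]=\sum_y\E[\Phi_{0,y};E_{0,y}]=\sum_y\E[\Phi_{-y,0};E_{-y,0}].
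\]
The events $E_{-y,0}$ partition $\{\sigma_t(0)=+\}$. On each of them, $\Phi_{-y,0}$ is the value of $\Phi$ on the path $(\sigma_{t-s}(-\,\cdot))_{s\le t}$ and its particle started at the origin. By the fixed-frame case, the last sum is therefore $\E[\Phi(\sigma,Y);\sigma_0(0)=+]$. Divide by $p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:key}]
Replace the initial spins in $(0,\infty)$ by an independent copy, keeping the clocks. By Lemma~\ref{L:auto}, the path $(Z_s,\omega^-_s)_{s\ge0}$ is almost surely unchanged. This proves (a).

For (b), note that $\omega_t(x)=\tilde\sigma_0(-x)$. So $\omega_t$ has law $\nu$ by Lemma~\ref{L:rev}, and $\omega^-_t$ consists of the spins $(\tilde\sigma_0(x))_{x\ge0}$. Also, $\caR_t$ is generated by $\tilde Z_s$ and $(\tilde\sigma_s(\tilde Z_s+x))_{x<0}$ for $s\le t$. By Lemma~\ref{L:rev} again, it suffices to show that
\[
(\sigma_0(x))_{x\ge0}\quad\text{is independent of}\quad\big(Z_s,(\omega_s(x))_{x<0}\big)_{s\le t}.
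\]
The path on the right is a function of the clocks and $(\sigma_0(x))_{x<0}$. In the tagged frame this is (a), because $\sigma_0(0)$ is deterministic. In the fixed frame it is (a) translated by one site. Since $\nu$ is a product measure, (b) follows.
\end{proof}

This completes the proof of Theorem~\ref{T:tag}.

\section{Decay of Correlations and the Invariance Principle}\label{S:CLT}

It remains to prove Theorem~\ref{T:main}, so we now assume $\lambda_\pm>0$. Norms of random variables are $L^2$ norms unless indicated. For $[X]<\infty$, let
\[
S_k=X(k)-v_Xk,\qquad\xi_k=S_k-S_{k-1},
\]
and let $V_k$ be the total variation of $X$ on $(k-1,k]$. By Lemma~\ref{L:key}, the sequence $(\xi_k,V_k)$ is stationary. Split each Poisson integral into its compensator and a martingale, and use $\omega_s\sim\nu\le\Bp/p$. This gives
\begin{equation}\label{E:norm}
\|\xi_1\|\le\|V_1\|\le C[X].
\end{equation}

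Say that $X$ has \emph{range} $R$ if $[X]<\infty$, Assumption~\ref{A:eff} holds, $f$ and $g$ depend only on the spins in $[-R,R]$, and $g_{x,\eta}=0$ for $|x|>R$. If $X$ is quasi-local, then $X_R$ has range $R$.

\begin{lemma}[Decay of Correlations]\label{L:mix}
Let $X$ have range $R$. There are numbers $\rho_n$, with $\sum_{n\ge0}\rho_n\le C(R+1)$, such that
\[
|\operatorname{Cov}(G,H)|\le\rho_n\|G\|\,\|H\|
\]
whenever $G$ is a function of $(\xi_j)_{j\le k}$ and $H$ is a function of $(\xi_j)_{j>k+n}$.
\end{lemma}

\begin{proof}
The initial configuration seen from $Z^{R+1}_0$ has law $\nu$. In the tagged frame this holds because the gaps between $+$ particles are i.i.d. So, without changing its law, we may define $X$ using $Z^{R+1}$ in place of $Z$. Then $X$ involves only spins and effective rings in $(Z^0,Z^{2R+1}]$. The marker $Z^{R+1}$ is determined by $Z$ and the spins to its right. The effective rings to the right of $Z$ are visible as the times when $Z$ stays put and two spins to its right flip. Hence $G$ is $\caR_k$-measurable.

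At time $k$, start a second process $\sigma'$ that equals $\sigma_k$ on $(-\infty,Z_k]$ and has fresh Bernoulli spins to the right of $Z_k$. Run it with the same clocks, with its marker $0$ starting at $Z_k$. Let $H'$ be computed from $\sigma'$ as $H$ is from $\sigma$. It is a function of $\omega^-_k$, the fresh spins and the shifted clocks after time $k$. By Lemma~\ref{L:key}(b), $H'$ has the law of $H$ and is independent of $G$.

Set $\tau_0=k$, and let $\tau_{i+1}$ be the first time after $\tau_i$ at which the clock $N_{Z^i+1,-}$ rings, where $Z^i$ is the current position of that marker in $\sigma$. We claim that from time $\tau_i$ on, the two processes share the markers $Z^0,\dots,Z^i$ and agree on $(-\infty,Z^i]$. For $i=0$ this is Lemma~\ref{L:auto}. Suppose it holds for $i$. The ring at time $\tau_{i+1}$ leaves a $+$ at $Z^i+1$ in both processes, whatever was there before, and changes nothing further left. At that moment, both processes have $Z^{i+1}=Z^i+1$ and agree up to this site. Lemma~\ref{L:auto} now gives the claim for $i+1$.

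The time $\tau=\tau_{2R+1}-k$ is a sum of $2R+1$ independent exponential variables of rate $\lambda_-$, and it is independent of $\caF_k$. On $\{\tau\le n\}$ we have $H=H'$. By Cauchy--Schwarz,
\[
|\operatorname{Cov}(G,H)|=\big|\E\big[G\,1_{\tau>n}\,(H-H')\big]\big|\le2\,\Pp(\tau>n)^{1/2}\,\|G\|\,\|H\|.
\]
Take $\rho_n=2\Pp(\tau>n)^{1/2}$. Since $\E\tau^4\le C(R+1)^4$, we have $\rho_n\le C\min\{1,(R+1)^2/n^2\}$, and the sum is at most $C(R+1)$.
\end{proof}

We use two standard results from \cite[Theorems 18.3 and 3.2]{Bil}.
\begin{enumerate}
\item[(B1)] If $(m_k)$ is a stationary ergodic sequence of square-integrable martingale differences, then $n^{-1/2}\sum_{1\le k\le nt}m_k\Rightarrow\|m_1\|B_t$ on Skorohod space.
\item[(B2)] Suppose random elements of a metric space satisfy $W_{R,n}\Rightarrow W_R$ as $n\to\infty$ and $W_R\Rightarrow W$ as $R\to\infty$. If $\lim_R\limsup_n\Pp(d(W_{R,n},W'_n)\ge\epsilon)=0$ for all $\epsilon>0$, then $W'_n\Rightarrow W$.
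\end{enumerate}
We also use that identically distributed variables $u_k\in L^2$ satisfy
\begin{equation}\label{E:max}
\Big\|\max_{0\le k\le n}|u_k|\Big\|\le\sqrt{n+1}\,\|u_0\|\qquad\text{and}\qquad\Big\|\max_{0\le k\le n}|u_k|\Big\|=o(\sqrt n).
\end{equation}
Both follow from $\max_ku_k^2\le a^2+\sum_ku_k^21_{|u_k|>a}$, valid for every $a\ge0$.

\begin{lemma}\label{L:local}
If $X$ has range $R$, then $D_X=\lim_n\|S_n\|^2/n$ exists, $n^{-1/2}S_{\lfloor nt\rfloor}\Rightarrow\sqrt{D_X}B_t$, and
\[
\Big\|\max_{k\le n}|S_k|\Big\|\le C(R+1)[X]\sqrt n .
\]
\end{lemma}

\begin{proof}
Extend $(\xi_k)$ to a two-sided stationary sequence, and let $\caG_k$ be generated by $(\xi_j)_{j\le k}$. The bound of Lemma~\ref{L:mix} extends by density. It shows that the sequence is ergodic and that $\|\E[\xi_{k+j}\mid\caG_k]\|\le\rho_{j-1}\|\xi_1\|$ for $j\ge1$. Define
\[
u_k=\sum_{j\ge1}\E[\xi_{k+j}\mid\caG_k],\qquad m_k=\xi_k+u_k-u_{k-1}.
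\]
By \eqref{E:norm}, both have norm at most $C(R+1)[X]$. The $m_k$ are stationary ergodic martingale differences for $(\caG_k)$, and $S_k=m_1+\dots+m_k+u_0-u_k$. The claims follow from (B1), Doob's inequality and \eqref{E:max}, with $D_X=\|m_1\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $S^R_k$ be the centered sums for $X_R$. By \eqref{E:norm}, $S^R_k\to S_k$ in $L^2$ as $R\to\infty$. The process $X_{r+1}-X_r$ has range $r+1$. Apply Lemma~\ref{L:local} to it and sum over $r\ge R$:
\[
\sup_n\frac1{\sqrt n}\Big\|\max_{k\le n}|S_k-S^R_k|\Big\|\le C\sum_{r\ge R}(r+2)\big([X-X_r]+[X-X_{r+1}]\big).
\]
By Assumption~\ref{A:loc}, the right side tends to $0$ as $R\to\infty$. It follows that $\|S_n\|^2/n$ has a finite limit $D_X$, and that $D_{X_R}\to D_X$. Lemma~\ref{L:local} for $X_R$ and (B2) then give $n^{-1/2}S_{\lfloor nt\rfloor}\Rightarrow\sqrt{D_X}B_t$. Finally,
\[
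\sup_{t\le1}\big|X(nt)-v_Xnt-S_{\lfloor nt\rfloor}\big|\le|v_X|+\max_{k\le n}V_k,
\]
which is $o(\sqrt n)$ in $L^2$ by \eqref{E:max}.
\end{proof}

\end{document}
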